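\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\de}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\bf Bubble Walls, CP Violating Transport and Electroweak Baryogenesis\\
without the Fluid Truncation}

\vspace{1cm}
Claude. Autonomous unpublished manuscript

\vspace{2cm}
{\bf Abstract}
\end{center}

The baryon asymmetry produced by the semiclassical force, in the MSSM and
elsewhere, is computed from finitely many moments of a Boltzmann equation. We
construct a closure of the moment equations that extends the fluid ansatz, and
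prove that it converges to the asymmetry of the untruncated equation whenever
that equation has a unique solution. This holds for every wall velocity
$0<v<1$ and every wall thickness, with position dependent masses and rates. We
prove uniqueness for generic collision strength, and also under explicit
inequalities which yield two-sided error bounds. The expansion in velocity
moments used in current codes behaves differently. For constant mass moduli
and damped charges we determine its limit exactly and show that it is not the
Boltzmann solution: it discards the CP violating source at all wave numbers
above the collision rate. Changing one equation per species repairs this. For
one species and a thin, slow wall we obtain the asymmetry in closed form. It
exceeds the fluid result, by a factor $3/2$ for heavy fermions and by a factor
of order $T/m$ for light ones.
\end{titlepage}

\section{Introduction}

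A first order electroweak phase transition can create the baryon asymmetry of
the universe. Fermions whose complex mass varies across a bubble wall feel a
force that distinguishes particles from antiparticles \cite{JPT,CJK,KPSW}. The
resulting chiral asymmetry spreads into the symmetric phase, where sphalerons
turn it into baryon number. Any prediction for this mechanism rests on the
solution of a Boltzmann equation.

Huber, John and Schmidt \cite{HJS} carried out the calculation for the
charginos of the MSSM, as did ref.~\cite{CJK}. For the source symmetric in the
two Higgs fields they found that large phases are needed, and that the yield
peaks at wall velocities of a few times $10^{-2}$. They described each species
by a chemical potential and a fluid velocity, expanded in the wall velocity,
and modelled the rates by step functions. The first of these steps has no
small parameter. Their Higgsino diffusion constant is $110/T$ and their walls
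have width $(10$--$20)/T$, so that a Higgsino typically crosses the wall
without scattering.

Later work included position dependent coefficients \cite{FH} and arbitrary
wall velocities \cite{CK}, and solved the diffusion equations in general form
\cite{White,Fuchs}. Dorsch, Huber and Konstandin \cite{DHK} enlarged the fluid
ansatz to polynomials in the momentum and observed numerical convergence in a
model with a CP even source. Spectral methods are used for the CP even friction
problem \cite{LC}; see \cite{Review} for a review. For the CP odd problem the
most advanced treatment is the expansion in velocity moments of Kainulainen and
Venkatesan \cite{KV}, implemented with up to 50 moments in
refs.~\cite{Barni,MPSV}. Its results can differ from the two-moment ones by a
factor of five, and they depend on the closure \cite{KV}. To our knowledge none
of these schemes has been shown to approach the solution of the Boltzmann
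equation.

Here we address this question analytically. Section~\ref{sec:eqs} states the
problem. In Section~\ref{sec:close} we construct a hierarchy of moment
equations, prove its convergence and bound its error (Theorem~\ref{th:main}).
In Section~\ref{sec:vel} we derive, for constant mass moduli, the exact
equations that replace the diffusion network of \cite{HJS}. We then show that
in this setting the expansion of \cite{KV} converges to a wrong limit
(Theorem~\ref{th:wrong}), and we repair it. Section~\ref{sec:thin} gives the
size of both errors in a case that can be evaluated in closed form
(Theorem~\ref{th:thin}).

Our tools come from kinetic theory: polynomial closures \cite{Grad,Chandra},
exponential weights in space \cite{UYY}, the compactness of velocity averages
\cite{GLPS}, and error estimates by an adjoint problem (see e.g.\ \cite{AvB}).
Convergence proofs exist for time dependent problems \cite{SGT} and for
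force-free half spaces \cite{LLS}. A bubble wall adds a difficulty. The local
equilibrium of the moving plasma is not stationary under the force of the wall,
so that the usual entropy estimate acquires a term of the wrong sign.

\section{Transport Equations and CP Violation}
\label{sec:eqs}

We work in the wall frame, with the symmetric phase at $z>0$. The plasma moves
towards negative $z$ with speed $0<v<1$, and $\gamma=(1-v^2)^{-1/2}$. There are
finitely many species $i$; helicities count separately, and we often omit the
index. For a mass $m(z)e^{i\theta(z)}$ we write
\begin{equation}
E^2={\bf p}^2+m^2,\qquad E_z^2=p_z^2+m^2,\qquad x=\frac{p_z}{E},\qquad
w=-f_0'\big(\gamma(E+vp_z)\big),
\end{equation}
where $f_0$ is the Fermi or Bose function. Thermal averages are
$\av{X}=\chi^{-1}\int_p wX$, with $\chi=\int_p w$ and
$\int_p=\int d^3p/(2\pi)^3$.

The CP odd perturbation $\delta f$ obeys \cite{CK,KV}
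\begin{equation}\label{BE}
\cL\,\delta f+\cC[\delta f]=S,\qquad
\cL=x\,\de_z+F\,\de_{p_z},\qquad F=-\frac{(m^2)'}{2E}.
\end{equation}
The source vanishes for bosons. For a fermion of helicity $h=\pm1$ it is
\begin{equation}\label{source}
S=-\gamma v\,xg\Big[J'f_0'-\frac{(m^2)'J}{2E^2}\big(f_0'-\gamma Ef_0''\big)\Big],
\qquad J=m^2\theta',\qquad g=\frac{hE}{2|{\bf p}|E_z^2}.
\end{equation}
The chemical potentials are $\mu_i=\chi_i^{-1}\int_p\delta f_i$. As in
\cite{CJK,HJS}, the baryon to entropy ratio is
\begin{equation}\label{eta}
\eta_B=\mathcal{N}\int_0^\infty dz\,e^{-\nu z}\sum_i b_i\,\mu_i(z).
\end{equation}
The bounded coefficients $b_i$ select left-handed baryon number. Both
$\mathcal N$ and $\nu>0$ are proportional to the weak sphaleron rate divided by
$\gamma v$. We take (\ref{BE})--(\ref{eta}) as given and make the following
assumptions.

\paragraph{Masses.}
Each $m_i\ge0$ is of class $C^2$, with $m_i,m_i',m_i''$ bounded and $m_i'$
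integrable. Hence $m_i'\to0$ at infinity. Note that $|F|\le|m'|$. A boson mass
that varies stays above a positive constant. We let $\beta$ be a bound on
$|f_0''/f_0'|$ at arguments $\ge\gamma(1-v)\inf m_i$, for the species with
varying mass. If these are all fermions we may take $\beta=1/T$.

\paragraph{Collisions.}
Write $\cC[\sqrt w\,y]=\sqrt w\,C(z)y$. Let $(\cdot,\cdot)$ and $|\cdot|$ be the
scalar product and norm of $L^2(d^3p/(2\pi)^3)$, summed over species. Let
$y_\perp$ be the part of $y$ orthogonal to all the $\sqrt{w_i}$. We assume that
$C(z)$ is uniformly bounded and that, for some $\Gamma_0>0$,
\begin{equation}\label{coll}
(y,Cy)\ge\Gamma_0|y_\perp|^2,\qquad
C(z)=\Gamma(z,{\bf p})-N(z),\qquad \Gamma(z,{\bf p})\ge\Gamma_0 .
\end{equation}
Here $\Gamma$ acts by multiplication, and $N(z)$ is compact and piecewise
continuous in norm. The first inequality is the $H$-theorem with a gap. Energy
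and momentum are CP even, so only charges can survive the collisions, and any
number of them may do so. The standard example is the relaxation form
\begin{equation}\label{RTA}
\cC[\delta f]_i=\Gamma_i(z)\,(\delta f_i-w_i\mu_i)
+\frac{w_i}{\chi_i}\sum_jG_{ij}(z)\mu_j .
\end{equation}
The symmetric matrix $G\ge0$ collects the Yukawa, helicity flip and strong
sphaleron rates. In this case
$(y,Cy)=\sum_i\Gamma_i|y_{i\perp}|^2+\mu^TG\mu$.

\paragraph{Boundary conditions.}
The perturbation must decay in front of the wall, while conserved charges may
remain behind it. We therefore look for $\delta f$ in
\begin{equation}\label{a0}
X_a=\Big\{\delta f:\ \sum_i\int dz\int_p e^{2az}\frac{\delta f_i^2}{w_i}<\infty\Big\},
\qquad 0<a\le a_0\equiv\frac{3v\Gamma_0}{(1+v)(2+v)} .
\end{equation}
Note that $a_0\le\Gamma_0/2$. Since $|xg|\le1/(4|{\bf p}|m)$, we have
$|S|\le{\rm const}\,(|m'\theta'|+m|\theta''|)\,w/|{\bf p}|$. Thus $S\in X_a$ for
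small $a$ if the profiles have exponential tails, as kinks do.

We call the problem {\em regular} if (\ref{BE}) with $S=0$ has only the zero
solution in $X_a$. Without this property the Boltzmann equation does not
determine $\delta f$.

\section{How To Close the Moment Equations}
\label{sec:close}

Multiplying (\ref{BE}) by a polynomial $r({\bf p})$ and integrating gives, for
each species,
\begin{equation}\label{mom}
\frac{d}{dz}\int_p r\,x\,\delta f-\int_pF\,(\de_{p_z}r)\,\delta f
+\int_p r\,\cC[\delta f]=\int_p r\,S .
\end{equation}
We keep these equations for $\deg r\le n$. The case $r=1$ is included, so
charge conservation is exact. It remains to choose an ansatz for $\delta f$.

\paragraph{Step One: The ansatz.}
The obvious choice is $w$ times a polynomial \cite{DHK}. However, $\cL w$ does
not vanish, and it is large in a thin wall. We avoid this by replacing $p_z$ in
$w$ with a constant of the motion inside the wall.

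Let $\bar m_i=\sup m_i$, and fix
$\Delta=\epsilon+\max_i(\bar m_i^2-\inf m_i^2)^{1/2}$ with some $\epsilon>0$.
Choose a smooth function $\varphi(t)\ge0$ that vanishes on a neighbourhood of
$t\le0$, equals $\sqrt t$ for large $t$, and satisfies
$\sqrt t-\epsilon\le\varphi(t)\le\sqrt t$ for $t\ge0$. Put
\begin{equation}
P={\rm sgn}(p_z)\,\varphi(p_z^2+m^2-\bar m^2),
\end{equation}
or $P=p_z$ if the mass is constant. Then $\cL P=0$, $|P|\le|p_z|$ and
$|P-p_z|\le\Delta$. With a smooth function $0\le\xi(z)\le1$ we define
\begin{equation}\label{ansatz}
w_*=-f_0'\Big(\gamma\big(E+v[\xi P+(1-\xi)p_z]\big)\Big),\qquad
\delta f_n=w_*\,r_n(z,{\bf p}),
\end{equation}
where $r_n$ is a polynomial in $\bf p$ of degree at most $n$. Unless stated
otherwise, $\xi$ is supported in a finite interval $[-Z,Z]$ and obeys
\begin{equation}\label{xi}
\beta\gamma\big(\Delta|\xi'|+(1-\xi)|m_i'|\big)\le a/2 .
\end{equation}
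Such a $\xi$ always exists: take $\xi=1$ until the $m_i'$ are small, and then
let it fall slowly. For constant masses $w_*=w$, and $n=1$ is the linearized
fluid ansatz used in \cite{JPT,HJS}.

\begin{theorem}\label{th:main}
Under the assumptions of Section~\ref{sec:eqs}, let $0<v<1$, $0<a\le a_0$ and
$S\in X_a$.

(a) If the problem is regular, (\ref{BE}) has exactly one solution
$\delta f\in X_a$. For all large $n$, eqs.~(\ref{mom}) and (\ref{ansatz}) have
exactly one solution $\delta f_n\in X_a$. As $n\to\infty$,
$\delta f_n\to\delta f$ in $X_a$ and $\eta_B[\delta f_n]\to\eta_B$.

(b) Regularity does not depend on $a$. The solutions for two values of $a$
agree if $S$ lies in both spaces.

(c) Replace $C$ by $\lambda C$, and let $\lambda_0>0$. The problem is regular
for all but finitely many $\lambda\ge\lambda_0$.

(d) The problem is regular in each of the following cases:
\begin{align}
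&a+\beta\gamma\sup_{i,z}|m_i'|\le a_0;\label{crit1}\\
&C\ \text{is symmetric and}\quad
\tfrac14(\Gamma_1+a)(\beta\gamma v\Delta)^2<\tfrac12av .\label{crit2}
\end{align}
Here $\Gamma_1$ bounds the quadratic form of $C$ on the species with varying
mass. Take $\xi\equiv0$ in the first case and $\xi\equiv1$ in the second. Then
(a) holds with solvability for every $n$, and the error bound (\ref{error})
below applies.
\end{theorem}

By (b) we may put $a=a_0$ in (\ref{crit2}). For symmetric $C$ the problem is
therefore regular, whatever the shape and width of the wall, if
\begin{equation}
\beta^2\Delta^2<\frac{6(1-v)}{2+v}\,\frac{\Gamma_0}{\Gamma_1+a_0}.
\end{equation}
For example, with $\Gamma_1=3\Gamma_0$ and a fermion mass rising from $0$ to
$0.7\,T$, this covers all $v\le0.3$. The rest of this section proves the
theorem.

\paragraph{Step Two: Positivity.}
We substitute $\delta f=e^{-\Phi(z)}\sqrt{w_*}\,u$ and
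$S=e^{-\Phi}\sqrt{w_*}\,s$. Usually $\Phi=az$, but it is useful to allow a
variable slope $\Phi'$. Eq.~(\ref{BE}) becomes
\begin{equation}\label{A}
\cA u\equiv(\cL+K)u=s,\qquad K=e^{\omega}Ce^{-\omega}-\Phi'x+\kappa,
\end{equation}
where $e^{2\omega}=w/w_*$ and $\kappa=\frac12\cL\ln w_*$. From
$\cL E=\cL P=0$ and $\cL p_z=F$ we get
\begin{equation}\label{small}
|\omega|\le\tfrac12\beta\gamma v\Delta\,\xi,\qquad
|\kappa|\le\tfrac12\beta\gamma v\big(\Delta|\xi'|+(1-\xi)|m'|\big).
\end{equation}
Both vanish for a species of constant mass. Thus $K$ is bounded, and for
$\Phi=az$ the space $X_a$ corresponds to $\cH=L^2(dz\,d^3p/(2\pi)^3)$. We write
$[\cdot,\cdot]$ and $\|\cdot\|$ for the scalar product and norm of $\cH$.
Operator inequalities refer to quadratic forms.

Collisions do not damp conserved charges. These are carried away by the flow,
however, and the exponential weight turns this drift into damping.

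\begin{lemma}\label{l:pos}
For $0<a\le a_0$ and every $z$, $C-ax\ge av/2$.
\end{lemma}

\begin{proof}
Let $\tilde x$ be the $z$-velocity in the plasma frame, and $\av{\cdot}_0$ the
isotropic average there. The boost gives
$x+v=(1-v^2)\tilde x/(1-v\tilde x)$ and
$d^3p=\gamma(1-v\tilde x)\,d^3\tilde p$. Hence $\av{x+v}=0$ and
\[
\av{(x+v)^2}=(1-v^2)^2\Big\langle\frac{\tilde x^2}{1-v^2\tilde x^2}\Big\rangle_0
\le\frac{1-v^2}{3}\equiv\sigma^2 .
\]
Write $y=y_0+y_\perp$ and $-ax=av-a(x+v)$. Then
\begin{align*}
(y,(C-ax)y)&\ge av|y|^2+\big(\Gamma_0-a(1+v)\big)|y_\perp|^2
-2a\sigma|y_0||y_\perp|\\
&\ge a\Big(v-\frac{a\sigma^2}{\Gamma_0-a(1+v)}\Big)|y|^2 .
\end{align*}
The fraction increases with $a$ and equals $v/2$ at $a=a_0$.
\end{proof}

In case (\ref{crit1}) take $\xi\equiv0$ and $\Phi'=a+\beta\gamma\max_i|m_i'|$.
Then $\Phi-az$ is bounded, so the space is still $X_a$. Lemma~\ref{l:pos} and
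(\ref{small}) give
\begin{equation}\label{c1}
K\ge c\equiv av/2 .
\end{equation}

In case (\ref{crit2}) take $\xi\equiv1$ and $\Phi=az$, so that $\kappa=0$. Put
$y=u\cosh\omega$ and $t=\tanh\omega$. Then $e^{\pm\omega}u=(1\pm t)y$, and the
symmetry of $C$ gives
\[
(u,Ku)=(y,(C-ax)y)-(ty,(C-ax)ty).
\]
Since $|t|\le|\omega|$ and $|y|\ge|u|$, we obtain
\begin{equation}\label{c2}
K\ge c\equiv\tfrac12av-\tfrac14(\Gamma_1+a)(\beta\gamma v\Delta)^2>0 .
\end{equation}

In the general case we use (\ref{xi}) and any slope $a\le\Phi'\le a_0$. Then
$|\kappa|\le av/4\le\Gamma_0/8$. For $|z|>Z$ we have $\omega=0$, so that
$K\ge av/4$ by Lemma~\ref{l:pos}. For $|z|\le Z$ we have
$K\ge3\Gamma_0/8-N_*$ with $N_*=e^\omega Ne^{-\omega}$. The operators $N_*(z)$
are compact and piecewise continuous in norm. Hence there is a single
orthogonal projector $\Pi$ of finite rank such that $N_*-\Pi N_*\Pi$ has norm
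at most $\Gamma_0/8$ for all $|z|\le Z$. If $N_0$ bounds the norms of the
$N_*$, we conclude that
\begin{equation}\label{garding}
K+Q\ge av/4,\qquad Q=N_0\,{\bf 1}_{[-Z,Z]}(z)\,\Pi .
\end{equation}
Positivity can thus fail only for finitely many momentum modes in a finite
interval. No smallness of the masses or of their gradients was needed.

\paragraph{Step Three: The truncated operators.}
For ${\bf p}_\parallel\ne0$ the vector field $(x,F)$ is bounded, $C^1$ and
divergence free. Its flow defines a unitary group on $\cH$, so $\cL$ is
skew-adjoint. Let $\cD_n$ be the span of the functions
$\phi(z)\sqrt{w_*}\,r({\bf p})$ with $\phi\in C^1_c$ and $\deg r\le n$. Let
$\cH_n$ be its closure, $\Pi_n$ the projector onto $\cH_n$, and
$\cD=\bigcup_n\cD_n$.

\begin{lemma}\label{l:core}
$\cD$ is a core for $\cL$, i.e.\ it is dense in the norm $\|u\|+\|\cL u\|$. The
operator $\cL_n=\Pi_n\cL$, on its maximal domain in $\cH_n$, is skew-adjoint.
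\end{lemma}

\begin{proof}
The $C^1$ functions with compact support in ${\bf p}_\parallel\neq0$ are dense
and invariant under the flow. They therefore form a core \cite{RS}. Such a
function is $\sqrt{w_*}\rho$ with $\rho\in C^1_c$. We approximate $\rho$ in
$C^1$ by sums of products $\phi(z)\rho_1({\bf p})$ of smooth functions with
supports in a fixed compact set. Now $F$ and $\kappa$ are bounded, and
$w_*\le W\equiv-f_0'(\gamma(1-v)|{\bf p}|)$. It thus suffices to approximate
$\rho_1$ by polynomials in the squared norm
$\int_pW(|\rho_1|^2+|\de_{p_z}\rho_1|^2)$.

The weight $W$ is integrable and decays exponentially. In this norm
$e^{i{\bf k}\cdot{\bf p}}$ is therefore analytic in $\bf k$ in a strip around
the real values. A continuous functional that vanishes on polynomials has
vanishing Taylor coefficients at ${\bf k}=0$. So it vanishes on all plane waves
and, by Fourier inversion, on $\rho_1$. This proves the first claim.

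Let $e_j(z)$ be the Gram--Schmidt basis of the functions $\sqrt{w_*}\,r$. In
this basis $\cL_n=V\de_z+U$, with $V_{jk}=(e_j,xe_k)$ and
$U_{jk}=(e_j,\cL e_k)$. The matrix $V$ is symmetric, $C^1$ and of norm at most
one. The matrix $U$ is continuous, and $U+U^T=V'$. Thus $\cL_n$ is
antisymmetric on $\cD_n$. An element of the maximal domain can be cut off at
large $|z|$, because $V$ is bounded. It can then be smoothed, because the
commutator of $V\de_z+U$ with a mollifier tends to zero in $L^2$ on compact
sets (Friedrichs' lemma \cite{Friedrichs}). So $\cD_n$ is a core for the maximal
operator, which is therefore skew-adjoint.
\end{proof}

Eqs.~(\ref{mom}) and (\ref{ansatz}) now read
\begin{equation}
\cA_nu_n\equiv(\cL_n+\Pi_nK)u_n=\Pi_ns,\qquad u_n\in\cH_n .
\end{equation}
The next lemma is a form of velocity averaging that is uniform in $n$.

\begin{lemma}\label{l:av}
Let $u_n\to0$ weakly in $\cH$. Suppose that $\|\cL u_n\|$ is bounded, or that
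$u_n\in\cH_n$ and $\|\cL_nu_n\|$ is bounded. Then $\|Qu_n\|\to0$.
\end{lemma}

\begin{proof}
Fix $e=\sqrt{w_*}\,r$ and put $Y_n(z)=(xe,u_n)$. For $n\ge\deg r$, testing with
$\phi(z)e$ gives $Y_n'=(\cL e,u_n)+(e,\cL_nu_n)$, and likewise with $\cL$ in
place of $\cL_n$. So $Y_n$ is bounded in $H^1(-Z,Z)$ and tends weakly to zero.
By Rellich's theorem $Y_n\to0$ in $L^2(-Z,Z)$.

At fixed $z$ the functions $x\sqrt{w_*}\,r$ are dense in $L^2(d^3p)$, since
$x\ne0$ almost everywhere. They also depend continuously on $z$. Given
$\rho\in L^2(d^3p)$ and $\delta>0$, we can thus cover $[-Z,Z]$ by finitely many
intervals, on each of which $|\rho-xe|<\delta$ for one $e$. It follows that
$(\rho,u_n)\to0$ in $L^2(-Z,Z)$. Apply this to a basis of the range of $\Pi$.
\end{proof}

\paragraph{Step Four: Existence and convergence.}
The sum of a skew-adjoint operator and a bounded operator $\ge c>0$ is bounded
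below by $c$, and so is its adjoint. It therefore has an inverse of norm at
most $1/c$. In the cases (\ref{c1}) and (\ref{c2}) this applies to $\cA$ and to
every $\cA_n$.

In general it applies to $\cA+Q$. By Lemma~\ref{l:av} the operator
$Q(\cA+Q)^{-1}$ is compact. Hence $\cA$ is a Fredholm operator of index zero:
its range is closed, and the kernels of $\cA$ and $\cA^*$ have the same finite
dimension. For a regular problem both operators are invertible.

We claim that in this case $\|u\|\le M\|\cA_nu\|$ for some $M$ and all large
$n$. Otherwise there is a subsequence with $\|u_n\|=1$, $\cA_nu_n\to0$ and
$u_n\to u$ weakly. For $\psi\in\cD$ and large $n$,
\[
[\cA^*\psi,u_n]=[\psi,\cA_nu_n]\to0 .
\]
Since $\cD$ is a core, $\cA u=0$, and so $u=0$. The sequence
$\cL_nu_n=\cA_nu_n-\Pi_nKu_n$ is bounded, so $Qu_n\to0$ by Lemma~\ref{l:av}.
Then (\ref{garding}) gives $av/4\le[u_n,(\cA_n+Q)u_n]\to0$, a contradiction.
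The same argument applies to the adjoints. Thus $\cA_n^{-1}$ exists for large
$n$ and has norm at most $M$.

Let $u=\cA^{-1}s$ and $u_n=\cA_n^{-1}\Pi_ns$. For $\psi\in\cD_n$ we have
$\cA_n(u_n-\psi)=\Pi_n(s-\cA\psi)$. Therefore
\begin{equation}
\|u-u_n\|\le\big(M+\|\cA^{-1}\|\big)\inf_{\psi\in\cD_n}\|s-\cA\psi\| ,
\end{equation}
and the right-hand side tends to zero by Lemma~\ref{l:core}. Finally,
(\ref{eta}) reads $\eta_B=[\ell,u]$, with
\[
\ell_i=\mathcal N\,b_i\,{\bf 1}_{z>0}\,e^{-\nu z-\Phi}\sqrt{w_{*i}}/\chi_i .
\]
Since $\ell\in\cH$, the asymmetry converges as well. This proves (a), and (d)
apart from the error bound.

For (b), let $a<a'$. The space $X_a\cap X_{a'}$ corresponds to
$\Phi=\max(az,a'z)$, for which (\ref{garding}) also holds. Passing to this
smaller, dense subspace can only shrink the kernel of the operator and enlarge
the kernel of its adjoint. The index is zero before and after, so neither
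changes. The kernels in $X_a$ and $X_{a'}$ therefore coincide. If they are
trivial, the solution in the intersection is the solution in both spaces.

For (c), fix $a=\lambda_0a_0$. The operator is affine in $\lambda$ and Fredholm
of index zero for $\lambda\ge\lambda_0$, hence also in a connected complex
neighbourhood of this ray. It is invertible for all large $\lambda$ by
(\ref{crit1}). An analytic family of Fredholm operators that is invertible at
one point of a connected domain is invertible outside a discrete subset
\cite{Kato}. This proves (c).

\paragraph{Rating of approximate solutions.}
Suppose that $K\ge c>0$, as in (\ref{c1}) or (\ref{c2}). Take any trial
functions $\tilde u,\tilde\psi$ in the domain of $\cL$, however they were
obtained, and form the residuals $\varrho=s-\cA\tilde u$ and
$\varrho^*=\ell-\cA^*\tilde\psi$. Then
\[
\eta_B=[\ell,\tilde u]+[\tilde\psi,\varrho]+[\varrho^*,\cA^{-1}\varrho].
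\]
The function $y=\cA^{-1}\varrho$ obeys $c\|y\|^2\le[y,\varrho]$, which is the
same as $\|y-\varrho/2c\|\le\|\varrho\|/2c$. Hence
\begin{equation}\label{error}
\Big|\eta_B-[\ell,\tilde u]-[\tilde\psi,\varrho]-\frac{[\varrho^*,\varrho]}{2c}\Big|
\le\frac{\|\varrho^*\|\,\|\varrho\|}{2c}.
\end{equation}
Apart from $\eta_B$, every term is an integral of known functions. By
Lemma~\ref{l:core}, trial functions from $\cD$ make the interval as short as
desired. This completes the proof of Theorem~\ref{th:main}.

\section{The Expansion in Velocity Moments: Revisited}
\label{sec:vel}

\subsection{Exact equations for the chemical potentials}

From now on the moduli $m_i$ are constant while the phases vary. The collision
term is (\ref{RTA}), with constant $\Gamma_i$ and arbitrary $G(z)$. This is the
kinetic counterpart of the network in \cite{HJS}, which has constant diffusion
coefficients and position dependent reaction rates. It describes the Higgsinos
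at lowest order in the Higgs fields $H_{1,2}$. If $\mu_H$ and $M_2$ are the
Higgsino and wino mass parameters and $|\mu_H|\ne|M_2|$, then \cite{CJK,KPSW}
\begin{equation}\label{higgsino}
m=|\mu_H|,\qquad
J=\pm\frac{g_2^2\,{\rm Im}(\mu_HM_2)}{|\mu_H|^2-|M_2|^2}\,(H_1H_2)' .
\end{equation}
Condition (\ref{crit1}) now holds for every $v$. With $\delta f=w\phi$,
eq.~(\ref{BE}) becomes
\begin{equation}\label{kin}
(x\de_z+\Gamma_i)\phi_i=I_i,\qquad
I_i=\Gamma_i\mu_i-(G\mu)_i/\chi_i+\gamma v\,xg_i\,J_i' .
\end{equation}
We take the Fourier transform, $\de_z\to ik$, divide by $\Gamma_i+ikx$ and
average. In terms of
\begin{equation}\label{AB}
A_i(k)=\Big\langle\frac1{\Gamma_i+ikx}\Big\rangle,\qquad
B_i(k)=\Big\langle\frac{xg_i}{\Gamma_i+ikx}\Big\rangle
\end{equation}
the result is
\begin{equation}\label{exact}
\Lambda_i\hat\mu_i+\widehat{(G\mu)}_i=\Sigma_i\hat J_i,\qquad
\Lambda_i=\chi_i\Big(\frac1{A_i}-\Gamma_i\Big),\qquad
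\Sigma_i=\gamma v\chi_i\,\frac{ikB_i}{A_i}.
\end{equation}
If charges remain behind the wall, $k$ runs along ${\rm Im}\,k=a$. These
equations contain only the chemical potentials and involve no truncation. For
small $k$ one finds $\Lambda_i\simeq\chi_i(D_ik^2-ivk)$ with
$D_i=\av{(x+v)^2}/\Gamma_i$, which is the diffusion operator of \cite{HJS}.
This expansion needs $|k|\ll\Gamma_i$, while a wall of width $L_w$ supplies
$|k|\sim1/L_w$. For $D=110/T$ and $L_w\le20/T$ one has
$\Gamma L_w\le L_w/3D<0.07$.

\subsection{The limit of the standard closure}

Refs.~\cite{KV,Barni,MPSV} keep the moments of the Boltzmann equation with
weights $1,x,\dots,x^{n-1}$. In terms of $u_l=\av{x^l(\phi-\mu)}$ they close the
system by
\begin{equation}\label{std}
u_n'=R\,u_{n-1}' ,
\end{equation}
for instance with $R=-v$ or $R=0$. Ref.~\cite{KV} favours a ``variance''
closure $u_n'=\sum_lR_lu_l'$. Its coefficients $R_l$ vanish with the
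perturbations, so at linear order in the CP violating source it is (\ref{std})
with $R=0$. The orders used in practice are $n=2,6,10,\dots$.

We can solve these equations for every $n$. Put
\begin{equation}
y(x)=x^n-Rx^{n-1},\qquad q(x)=y(x)-\av{y},\qquad \zeta=i\Gamma/k .
\end{equation}
The moments define a linear functional $\mathcal M(r)=\av{r\hat\phi}$ on the
polynomials in $x$ of degree at most $n$. The closure says that
$\mathcal M(q)=0$. The moment equations say that
$\mathcal M((\Gamma+ikx)r)=\av{r\hat I}$ for $\deg r<n$. If $q(\zeta)\ne0$,
these conditions determine $\mathcal M$. Choosing the polynomial
$r=(1-q(x)/q(\zeta))/(\Gamma+ikx)$ gives
\begin{equation}\label{rho}
\hat\mu=\Big\langle\frac{\rho_n\hat I}{\Gamma+ikx}\Big\rangle,\qquad
\rho_n=1-\lambda_n+\lambda_n\frac{y(x)}{\av y},\qquad
\lambda_n=\frac{\av y}{\av y-y(\zeta)} .
\end{equation}
The $n$-moment system is thus (\ref{exact}) with the weight $\rho_n$ inserted
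in the averages (\ref{AB}). We denote the resulting functions by $A^{(n)}$,
$B^{(n)}$, $\Lambda^{(n)}$ and $\Sigma^{(n)}$.

Let $|R|<1$, and let $n\to\infty$ through even values. The thermal distribution
of $x$ extends to $|x|=1$. Hence $\av{x^n}^{1/n}\to1$ and
$\av{|x|^{n-1}}/\av{x^n}\to1$, and so $\av y^{1/n}\to1$. On the other hand
$|y(\zeta)|^{1/n}\to\Gamma/|k|$. Therefore
\begin{equation}
\lambda_n\to0\quad(|k|<\Gamma),\qquad\lambda_n\to1\quad(|k|>\Gamma).
\end{equation}
Below $\Gamma$ we recover the exact averages. Above $\Gamma$ the thermal
distribution is reweighted by $y/\av y$. This weight tends to zero uniformly on
every interval $|x|\le1-\delta$ and is positive near $x=\pm1$. The truncated
equations then describe particles that move along the $z$-axis at the speed of
light:
\begin{equation}\label{two}
A^{(n)}\to\frac{\alpha}{\Gamma+ik}+\frac{1-\alpha}{\Gamma-ik}\qquad(|k|>\Gamma).
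\end{equation}
For $m>0$ we have $\alpha=0$, because $x\to1$ forces $p_z\to\infty$, where
$w(p_z)/w(-p_z)\to0$. For $m=0$ the density of $x$ is proportional to
$(1+vx)^{-3}$, which gives
\[
\frac{\alpha}{1-\alpha}=\frac{(1-R)(1-v)^3}{(1+R)(1+v)^3}.
\]

A species with a source has $m>0$, and its fastest particles feel no CP
violating force. Indeed $x^2\le1-m^2/E_z^2$, so that
\begin{equation}\label{fast}
|xg|\le\frac1{2E_z^2}\le\frac{1-x^2}{2m^2}.
\end{equation}
It follows that $B^{(n)}\to0$ for $|k|>\Gamma$. For every $|R|<1$ we have shown
\begin{equation}\label{cut}
\Sigma_i^{(n)}(k)\to{\bf 1}_{|k|<\Gamma_i}\,\Sigma_i(k)\qquad(|k|\ne\Gamma_i).
\end{equation}
For $R=0$ we can pass from this limit to the solutions themselves. Let
$\Lambda_i^\infty$ equal $\Lambda_i$ for $|k|<\Gamma_i$, and let it be built
from (\ref{two}) for $|k|>\Gamma_i$.

\begin{theorem}\label{th:wrong}
Let $G(z)\ge G_0>0$. Let the $J_i$ be smooth, and let them decay exponentially
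together with their derivatives. For $R=0$ and $n=2,6,10,\dots$ the moment
system has exactly one square integrable solution $\mu^{(n)}$. It converges in
$L^2$ to the solution $\mu^\infty$ of
\begin{equation}\label{limit}
\Lambda_i^\infty\hat\mu_i^\infty+\widehat{(G\mu^\infty)}_i
={\bf 1}_{|k|<\Gamma_i}\,\Sigma_i\hat J_i .
\end{equation}
Unless all $J_i$ vanish, $\mu^\infty$ differs from the Boltzmann solution $\mu$.
\end{theorem}

\begin{proof}
For these $n$ we have $y(\zeta)=-(\Gamma/k)^n<0$. Hence $q(\zeta)\ne0$,
$0\le\lambda_n\le1$, and $\rho_n$ is a probability weight. The numbers
$1/(\Gamma+ikx)$ lie in the intersection of the disc ${\rm Re}(1/A)\ge\Gamma$
with the half plane ${\rm Re}\,A\ge\Gamma/(\Gamma^2+k^2)$. By convexity so does
$A^{(n)}$. Together with (\ref{fast}) this gives, uniformly in $n$,
\[
{\rm Re}\,\Lambda^{(n)}\ge0,\qquad|\Lambda^{(n)}|\le{\rm const}\,(1+k^2),\qquad
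|\Sigma^{(n)}|\le{\rm const}\,(1+|k|^3).
\]
Thus $\Lambda^{(n)}+G$ and $\Lambda^\infty+G$ have inverses of norm at most
$1/G_0$. If $\hat\psi$ has compact support, dominated convergence gives
\[
G_0\|\mu^{(n)}-\psi\|\le\|\Sigma^{(n)}J-(\Lambda^{(n)}+G)\psi\|
\to\|(\Lambda^\infty+G)(\mu^\infty-\psi)\| .
\]
Taking for $\hat\psi$ the restrictions of $\hat\mu^\infty$ to growing intervals
proves the convergence.

Since $G\ge G_0$, the operator $C$ is uniformly positive. So $K$ remains
positive for $\Phi=a|z|$ with small $a$, and $e^{a|z|}\mu\in L^2$. Moreover
$\mu\ne0$ if some $J_i\ne0$, because $\Sigma_i$ is analytic and
$ikB_i\to\av{g_i}\ne0$ at large $k$.

Suppose now that $\mu^\infty=\mu$. Let $\tilde\Lambda$ be built from
(\ref{two}) for all real $k$. It is analytic and has nonnegative real part. For
large $|k|$, (\ref{limit}) reads $\tilde\Lambda\hat\mu+\widehat{G\mu}=0$. By the
exponential decay of $\mu$ both terms are analytic, so the identity holds for
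all real $k$. Its scalar product with $\hat\mu$ gives $G_0\|\mu\|^2\le0$, a
contradiction.
\end{proof}

The limit is simplest if $G$ is constant and the sourced species share the
smallest $\Gamma_i$. Then $\mu^\infty$ is the exact solution with all Fourier
components above this rate deleted. A sharp cut in $k$ smooths a profile near
the wall and produces oscillations far from it. Both effects were seen at large
$n$ in \cite{KV}. The model studied there has a varying top mass and is not
covered by Theorem~\ref{th:wrong}, so this agreement is only suggestive. The
theorem does show that a result which has become independent of $n$ need not be
correct.

\subsection{A repair}

The characteristic velocities of the moment system are the zeros of $q$. For
$R=0$ they lie on a circle in the complex plane. They become real if $q$ is the
monic orthogonal polynomial $\pi_n(x)$ of the average $\av{\cdot}$, as in the
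classical methods of radiative transfer \cite{Chandra}. We therefore replace
(\ref{std}) by
\begin{equation}\label{gauss}
u_n=\sum_{l=1}^{n-1}R_lu_l,\qquad\text{where}\quad
\pi_n(x)=x^n-\sum_{l=0}^{n-1}R_lx^l .
\end{equation}
For constant masses and the collision term (\ref{RTA}), with any
$\Gamma_i(z)\ge\Gamma_0$ and any $G(z)\ge0$, this system is uniquely solvable
for every $n$, and its asymmetry converges to $\eta_B$.

To see this, consider the subspace of $\cH$ formed by the functions
$\sqrt w\,\phi(z,x)$. It is invariant under $\cA$ and $\cA^*$ and contains
$\ell$, so we may project the problem onto it. The condition
$\av{\pi_n\phi}=0$ says that the moments up to order $n$ are those of a
polynomial in $x$ of degree less than $n$. These polynomials are dense, since
$|x|\le1$, and no momentum derivative occurs. Steps Three and Four therefore
apply, with the bound (\ref{c1}).

For massless particles (\ref{gauss}) gives $u_2=-\frac45vu_1$ to first order in
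$v$, which is close to the usual choice. At higher order the closures differ
even for $v\to0$, where (\ref{gauss}) gives $u_4=\frac67u_2$ and
$u_6=\frac{15}{11}u_4-\frac5{11}u_2$.

\section{Results for the Baryon Asymmetry}
\label{sec:thin}

We now show that the truncation errors survive in $\eta_B$. We take one fermion
of mass $m>0$, with $b=1$ and a constant decay rate $\Gamma_d=G/\chi>0$. The
profile is $J(z)=(\Theta/L_w)\,j(z/L_w)$, where $j$ is smooth, decays
exponentially with its derivatives, and has unit integral. Thus
$\Theta=\int m^2d\theta$. Let $f_+=\int_0^\infty j$ be the fraction of it that
lies in the symmetric phase. For (\ref{higgsino}) with kinks
$H_i\propto1-\tanh(z/L_w)$ one has $f_+=1/4$.

\begin{theorem}\label{th:thin}
Let first $\Gamma L_w\to0$, and then $v\to0$ and $\nu/\Gamma\to0$. Then
\begin{equation}\label{thin}
\frac{\eta_B}{\mathcal N\gamma v}\to\Theta\,\Big(f_+-\frac12\Big)\,H_\infty ,
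\end{equation}
where, with averages taken at $v=0$,
\begin{equation}\label{table}
H_\infty=\begin{cases}
\av g&\text{for the Boltzmann equation,}\\
\av{p_zxg}/\av{p_zx}&\text{for the fluid ansatz,}\\
\av{x^2g}/\av{x^2}&\text{for two velocity moments,}\\
0&\text{for the limit $\mu^\infty$ of Theorem~\ref{th:wrong}.}
\end{cases}
\end{equation}
The first value is strictly larger in modulus than the others.
\end{theorem}

\begin{proof}
In each case $\hat\mu=\gamma vH(k)\hat J$, with $H(-k)=H(k)^*$. We show that
$H$ is continuous in $v$, is real at $v=0$, and obeys
\begin{equation}\label{props}
|H|\le{\rm const}\,|k|,\qquad|H-H_\infty|\le{\rm const}\,(1+|k|)^{-1/2}
\end{equation}
uniformly for small $v$, with a real constant $H_\infty$.

For the Boltzmann equation (\ref{exact}) gives
\begin{equation}\label{H}
H=\frac{ikB}{1-\Gamma A+\Gamma_dA},\qquad
ikB=\av g-\Gamma\Big\langle\frac g{\Gamma+ikx}\Big\rangle .
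\end{equation}
Since $0\le\Gamma\,{\rm Re}A\le1$, the real part of the denominator is at least
$\min(1,\Gamma_d/\Gamma)$. The angular mean of $(\Gamma^2+k^2x^2)^{-1}$ is at
most $\pi E/(2\Gamma|k||{\bf p}|)$, and $\av{g^2}$ is finite. By the Schwarz
inequality, $A$ and the last average in (\ref{H}) are $O(|k|^{-1/2})$. This
gives (\ref{props}) with $H_\infty=\av g$. At $v=0$ the weight is even in $x$,
so $H$ is real.

For $\mu^\infty$ the function $H$ is multiplied by ${\bf 1}_{|k|<\Gamma}$, and
(\ref{props}) holds with $H_\infty=0$. The two remaining schemes use the
weights $1$ and $r$, with $r=p_z$ or $r=x$. Their $H$ is a ratio of quadratic
polynomials in $k$. It vanishes at $k=0$ and has coefficients continuous in
$v$. At $v=0$ the two moment equations give
\[
H=\frac{\av{rxg}}{\av{rx}}\,\frac{Dk^2}{Dk^2+\Gamma_d},\qquad
D=\frac{\av{rx}^2}{\Gamma\av{r^2}},
\]
and (\ref{props}) follows again.

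We split $H=H_\infty+(H-H_\infty)$ in (\ref{eta}). As $L_w\to0$, $\hat J$ stays
bounded and tends to $\Theta$. Therefore
\[
\frac{\eta_B}{\mathcal N\gamma v}\to\Theta H_\infty f_+
+\Theta\int\frac{dk}{2\pi}\,
\frac{\nu\,({\rm Re}H-H_\infty)-k\,{\rm Im}H}{\nu^2+k^2}.
\]
By (\ref{props}), the first part of the integral tends to $-H_\infty/2$ as
$\nu\to0$. The second is bounded by $\int dk\,|{\rm Im}H/k|$, which tends to zero
with $v$ by dominated convergence. This proves (\ref{thin}).

For the last claim write $p=|{\bf p}|$. At fixed $p$, $|g|$ decreases with
$p_z^2$ while $rx$ increases. The angular mean of $|g|$ is
$E\arctan(p/m)/(2mp^2)$, which decreases with $p$, while the angular mean of
$rx$ increases. Chebyshev's inequality for oppositely ordered functions, used
twice, gives $\av{rx|g|}<\av{rx}\av{|g|}$.
\end{proof}

Ref.~\cite{KV} distributes the decay term over momenta in proportion to $f_0$
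instead of $w$. This changes $\Gamma_dA$ in (\ref{H}) into
$\Gamma_d\av{\tau/(\Gamma+ikx)}$, where $\tau\propto f_0/w$ lies between $1/2$
and $2$. The real part of the denominator is then at least
$\min(1,\Gamma_d/2\Gamma)$, also with $\rho_n$ inserted. The limit $n\to\infty$
again cuts $H$ off at $|k|=\Gamma$, and (\ref{table}) is unchanged.

Explicitly, the Boltzmann value is
\begin{equation}
|\av g|=\frac{\int_0^\infty dp\,w\,E\arctan(p/m)}{2m\int_0^\infty dp\,w\,p^2}.
\end{equation}
For $m\gg T$ we have $|g|\simeq1/(2mp)$. The ratio of the Boltzmann result to
either two-moment result then tends to the Maxwellian value
$\av{p^{-1}}\av{p^2}/\av p=3/2$. For $m\ll T$ we use
\[
\int_0^\infty dp\,w\,\{1,\,p,\,p^2,\,p^3\}
=\Big\{\tfrac12,\ T\ln2,\ \tfrac{\pi^2}6T^2,\ \tfrac92\zeta(3)T^3\Big\},
\]
with $\zeta(3)\simeq1.202$. This gives $|\av g|\simeq3\ln2/(2\pi mT)$, and the
ratios are
\begin{center}
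\begin{tabular}{l|cc}
$\eta_B(\text{Boltzmann})/\eta_B(\text{truncated})$ & $m\gg T$ & $m\ll T$\\ \hline
fluid ansatz & $3/2$ & $9\zeta(3)\,T/(2\pi m)$\\
two velocity moments & $3/2$ & $\pi\ln2\;T/(3m)$\\
infinitely many velocity moments, $R=0$ & $\infty$ & $\infty$
\end{tabular}
\end{center}
for $f_+\ne1/2$. The enhancement for light fermions comes from particles with
$p_z\sim m$, which graze the wall. The semiclassical force applies to them only
if $mL_w\gg1$, which limits the last column in practice.

\section{Conclusions}

In the first part we removed three approximations of ref.~\cite{HJS}: the fluid
truncation, the expansion in the wall velocity, and the step function rates.
The moment equations (\ref{mom}), closed by (\ref{ansatz}), converge to the
baryon asymmetry of the full semiclassical Boltzmann equation whenever its
solution is unique. Uniqueness holds for generic collision strength. Under
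either of the conditions (\ref{crit1}) and (\ref{crit2}) it holds without
exception, and (\ref{error}) encloses the asymmetry from both sides.

In the second part we specialized to constant mass moduli, which includes the
Higgsinos at lowest order in the Higgs fields. There the diffusion network is
replaced by the exact equations (\ref{exact}). The standard expansion in
velocity moments loses the source at wave numbers above the collision rate. In
the example of Section~\ref{sec:thin} its limit loses the whole leading
asymmetry, and is further from the correct value than its lowest order. The
closure (\ref{gauss}) removes this defect.

We have not evaluated any model numerically, and so give no new number for the
MSSM. The factors in Section~\ref{sec:thin} refer to one species and should not
be applied to a full network. Our theorems concern bounded collision operators,
and they leave out the flavour oscillations of nearly degenerate charginos
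\cite{KPSS}. We have also not determined the limit of the standard closure for
varying masses. Theorem~\ref{th:main} covers that case and provides a
convergent calculation against which existing results can be checked.

\end{document}
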